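\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Dz}{\mathrm{D}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\dav}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}

\title[Local limit of a degenerate fractional problem]
{The sharp rate in the local limit of a fractional\\ degenerate parabolic-hyperbolic Cauchy problem}
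\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the entropy solution $u^\lambda$ of $\partial_tu+\Div f(u)+(-\Delta)^\lambda A(u)=0$ in any space dimension, for $BV$ data, Lipschitz nonlinearities and possibly degenerate diffusion. Alibaud, Cifani and Jakobsen showed that $u^\lambda$ is locally Lipschitz continuous in $\lambda\in(0,1)$ and converges to the solution $u^1$ of the local equation, and left the rate of this convergence open. We prove that the $L^1$ error is at most of order $(1-\lambda)|\log(1-\lambda)|$ and, more generally, that $\lambda\mapsto u^\lambda$ is log-Lipschitz up to $\lambda=1$. An explicit example shows that the logarithm cannot be removed. The proof uses a doubling of variables with a displaced Kru\v{z}kov constant, borrowed from the stochastic theory. The same method shows that the solution depends H\"older continuously on a general symmetric L\'evy operator, for a weak distance that also compares nonlocal operators with the Laplacian.
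\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the dependence on the order $\lambda\in(0,1]$ of the solution $u=u^\lambda$ to the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu+\Div f(u)+(-\Delta)^\lambda[A(u)]=0,&\text{in }(0,\infty)\times\R^d,\\
u(0,x)=u_0(x),&\text{in }\R^d.
\end{cases}
\end{equation}
Here $u_0$ has bounded variation, $f:\R\to\R^d$ is Lipschitz, and $A:\R\to\R$ is Lipschitz and non-decreasing (the assumptions are listed in Section~\ref{sec:tech}). The function $A$ may be constant on intervals. Thus \eqref{eq:main} covers scalar conservation laws, porous medium and Stefan problems, and their fractional versions. Our aim is to determine how fast $u^\lambda$ approaches $u^1$ as $\lambda\uparrow1$.

We shall also replace $(-\Delta)^\lambda$ in \eqref{eq:main} by a general symmetric L\'evy operator
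\[
\LL_\mu[\varphi](x):=\frac12\int\big(2\varphi(x)-\varphi(x+z)-\varphi(x-z)\big)\,d\mu(z),
\]
and we then denote the solution by $u[\mu]$. For $\lambda<1$ one has $(-\Delta)^\lambda=\LL_{\mu_\lambda}$, where
\begin{equation}\label{eq:mulambda}
d\mu_\lambda(z)=\frac{c_\lambda\,dz}{|z|^{d+2\lambda}},\qquad
c_\lambda=(1-\lambda)\,\frac{4^\lambda\lambda\,\Gamma(\frac d2+\lambda)}{\pi^{d/2}\,\Gamma(2-\lambda)}.
\end{equation}

\subsection{Entropy formulation}
Where $A$ is flat, solutions can form shocks, and an entropy condition is needed for uniqueness. For $r>0$, let $\LL_{\mu,r}$ and $\LL_\mu^r$ be the parts of $\LL_\mu$ that come from $\{|z|\le r\}$ and $\{|z|>r\}$. Set $F(a,b)=\sgn(a-b)(f(a)-f(b))$, with $\sgn(0)=0$.

\begin{defi}[Entropy Solution]\label{def:entropy}
A bounded function $u\in C([0,\infty);L^1(\R^d))$ with $u(0)=u_0$ is an entropy solution for the operator $\LL_\mu$ if, for all $k\in\R$, $r>0$ and $0\le\varphi\in C_c^\infty((0,\infty)\times\R^d)$,
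\begin{equation}\label{eq:entropy}
\iint\Big(|u-k|\,\partial_t\varphi+F(u,k)\cdot\nabla\varphi-\sgn(u-k)\,\LL_\mu^r[A(u)]\,\varphi-|A(u)-A(k)|\,\LL_{\mu,r}[\varphi]\Big)dx\,dt\ge0.
\end{equation}
For the operator $-\Delta$, the last two terms are replaced by $+|A(u)-A(k)|\,\Delta\varphi$, and one also requires $A(u)\in L^2(0,T;H^1(\R^d))$ for every $T$.
\end{defi}

\subsection{Earlier work and outline of the paper}
Well-posedness is due to Kru\v{z}kov \cite{Kr} for $A=0$, and to Carrillo \cite{Ca} for $\lambda=1$; see also \cite{KR,CP}. The fractional theory was built by Alibaud \cite{Al} for linear $A$ and by Cifani \& Jakobsen \cite{CJ} in general. Continuous dependence estimates in the spirit of Kuznetsov \cite{Ku} were obtained by Cockburn \& Gripenberg \cite{CG} for the local equation, and by Alibaud, Cifani \& Jakobsen \cite{ACJ12,ACJ14} for the nonlocal one.

The closest result to ours is in \cite{ACJ14}. It is shown there that $\lambda\mapsto u^\lambda$ is locally Lipschitz continuous on the open interval $(0,1)$, and that $u^\lambda\to u^1$ as $\lambda\uparrow1$. The modulus of continuity at the endpoint was left open. For $f=0$, local limits were also established by de Pablo et al.\ \cite{PQRV} and by del Teso et al.\ \cite{TEJ}, again without a rate. To our knowledge, no rate of convergence of $u^\lambda$ to $u^1$ was known for general $f$ and $A$.

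The obstacle is that the known nonlocal estimates match each jump of one operator with a jump of the other, and apply Kato's inequality to the pair. The Laplacian has no jumps to offer. Near $\lambda=1$, matching gives a Lipschitz constant of order $1/(1-\lambda)$ (see Lemma~\ref{lem:lip}), which is not integrable. What is needed is a comparison of small jumps through their second moments alone, as in Lindeberg's proof of the central limit theorem. Such a comparison involves the second derivative of the entropy, which is singular for the Kru\v{z}kov entropies.

A conflict of the same kind was resolved by Bhauryal, Koley \& Vallet \cite{BKV} for \eqref{eq:main} with noise and fixed $\lambda$. There, the nonlocal term requires the exact sign function, while It\^o's correction requires a second derivative. They pass to the exact sign while the Kru\v{z}kov constant is still displaced by a variable $k$, distributed according to a mollifier $\rho_l$. The second derivative then falls on $\rho_l$. Our proof has two ingredients, the first of which is built on their idea.

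\begin{itemize}
\item[(a)] We double the variables with a displaced constant, with the small jumps in the role of the noise. We displace $A(u)$ rather than $u$. We do not send $l$ to zero, but optimize it separately at each point of space-time, which allows for merely Lipschitz nonlinearities and gives a bound in terms of the total variation alone. The outcome is that jumps of length at most $h$ can be exchanged for any others of that size with the same second moments, at a cost $O(h^{1/7})$.

This step also owes much to Karlsen, Risebro \& Storr{\o}sten \cite{KRS14,KRS16}, who compared the Laplacian with its standard finite difference approximation. From them we take the use of $A(u)$ as the level variable after adding a small viscosity, with a mollification of positive width, and the control of the dissipation through the equation. The way in which we pair the two dissipations goes back to Carrillo \cite{Ca} and Chen \& Perthame \cite{CP}.

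\item[(b)] We upgrade this H\"older estimate to the sharp one. To compare two orders at distance $\delta$, we apply (a) only below the scale $h\approx\delta^7$. Above that scale we use the fact that the diffusion term is a finite measure, which follows from a scaling argument of \cite{ACJ14}. Each dyadic scale between $h$ and $1$ then costs $O(\delta)$, and there are $O(|\log\delta|)$ of them.
\end{itemize}

The logarithm is a real effect. A stationary corner of $A(u)$ deposits mass at a rate of order $(1-\lambda)/|x|$ at distance $|x|$ inside the hyperbolic region. If the characteristic speed vanishes there, this mass is never carried back.

Section~\ref{sec:tech} contains the assumptions, the results we quote and the main theorems. The replacement of small jumps is proved in Section~\ref{sec:replace}, the dependence on the order in Section~\ref{sec:order}, and its optimality in Section~\ref{sec:sharp}. The regularity of the diffusion term is established in Section~\ref{sec:reg}. Section~\ref{sec:ext} treats general symmetric L\'evy operators, and two standard comparison lemmas are proved in Appendix~\ref{sec:app}.

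\section{Technical Framework and Statement of the Main Results}\label{sec:tech}

We write $\|\cdot\|_1$ for the norm of $L^1(\R^d)$, $\star$ for convolution, and $G_\tau$ for the kernel of $e^{\tau\Delta}$. We fix even, smooth probability densities $\rho$ on $\R$ and $\omega$ on $\R^d$, compactly supported in the open unit balls, and set $\rho_l=l^{-1}\rho(\cdot/l)$ and $\omega_\eps=\eps^{-d}\omega(\cdot/\eps)$. For a measure $\mu$ on $\R^d\setminus\{0\}$, let
\[
\mm(\mu):=\int\min\{|z|^2,|z|\}\,d\mu(z),\qquad \Sigma(\mu):=\frac12\int z\otimes z\,d\mu(z).
\]
We work under the following assumptions.
\begin{itemize}
\item[\textbf{A.1}] $u_0\in L^1(\R^d)\cap L^\infty(\R^d)$ has finite total variation $M:=TV(u_0)$.
\item[\textbf{A.2}] $f:\R\to\R^d$ is Lipschitz, and $f(0)=0$.
\item[\textbf{A.3}] $A:\R\to\R$ is Lipschitz and non-decreasing, and $A(0)=0$.
\item[\textbf{A.4}] Each L\'evy measure $\mu$ is non-negative and invariant under $z\mapsto-z$, and $\mm(\mu)<\infty$.
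\end{itemize}
By the maximum principle, locally Lipschitz $f$ and $A$ are covered as well. We fix $T>0$. Constants $C$ depend only on $d$, $T$, upper bounds for the Lipschitz constants of $f$ and $A$, and the number $K$ where one appears in the statement. They never depend on $\lambda$. Note that $\mm(\mu_\lambda)\le C$ for $\lambda\in[\frac34,1)$, by \eqref{eq:mulambda}.

We use four known results.
\begin{itemize}
\item[\textbf{K.1}] Entropy solutions exist and are unique on every time interval. They take values between the essential bounds of $u_0$, and $TV(u(t))\le M$. See \cite{CJ,ACJ12} for $\LL_\mu$, and \cite{Ca,KR} for $-\Delta$.

\item[\textbf{K.2}] If $u$ and $\tilde u$ correspond to $(f,A,\mu)$ and $(\tilde f,\tilde A,\tilde\mu)$, with the same $u_0$, then \cite[Section 3]{ACJ12}
\begin{gather*}
\|u(t)-\tilde u(t)\|_1\le C_dM\big(t\|f'-\tilde f'\|_\infty+\sqrt{t\vartheta}+t\vartheta\big),\\
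\text{where}\quad\vartheta=\|A'-\tilde A'\|_\infty\,\mm(\mu)+\|\tilde A'\|_\infty\,\mm(|\mu-\tilde\mu|).
\end{gather*}

\item[\textbf{K.3}] $u^\lambda\to u^1$ in $C([0,T];L^1_{\rm loc}(\R^d))$ as $\lambda\uparrow1$ \cite[Section 3]{ACJ14}.

\item[\textbf{K.4}] Let $u,v\in C([0,T];L^1)$ be bounded Kru\v{z}kov solutions of $\partial_tu+\Div f(u)=g$ and $\partial_tv+\Div f(v)=\tilde g$, with $g,\tilde g$ bounded and integrable. Then \cite{Kr,Be}
\[
\|u(t)-v(t)\|_1\le\|u(0)-v(0)\|_1+\int_0^t\!\!\int\Big(\sgn(u-v)(g-\tilde g)+\mathbf 1_{\{u=v\}}|g-\tilde g|\Big)dx\,ds.
\]
\end{itemize}
Applying \textbf{K.2} from time $s$, with $\tilde f=0$ and $\tilde A=0$, shows that for $\mm(\mu)\le C$ the solution $u=u[\mu]$ satisfies
\begin{equation}\label{eq:modulus}
\|u(t,\cdot+y)-u(s)\|_1\le CM\big(|y|+|t-s|+|t-s|^{1/2}\big).
\end{equation}

We begin with an auxiliary statement. It is essentially contained in \cite{ACJ14}; we give a proof because the uniformity in $\lambda$ matters here.

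\begin{thm}[Regularity of the Diffusion Term]\label{thm:reg}
Assume \textbf{A.1}--\textbf{A.3}, and let $\lambda\in[\frac34,1)$. Then, for all $\theta,t,\tau>0$,
\begin{align}
\|u[\theta\mu_\lambda](t)-u^\lambda(t)\|_1&\le CM|\theta-1|\,t^{\frac1{2\lambda}},\label{eq:dilation}\\
\|(I-e^{\tau\Delta})A(u^\lambda(t))\|_1&\le CM\min\big\{(1+t^{-1/2})\,\tau^\lambda,\ \tau^{1/2}\big\}.\label{eq:besov}
\end{align}
\end{thm}

The main results are the next three theorems. In the first one, the measures $\nu_1,\nu_2$ are necessarily concentrated on the range of $\Sigma$, and $\Sigma^{-1/2}$ is taken on that range.

\begin{thm}[Replacement of Small Jumps]\label{thm:replace}
Assume \textbf{A.1}--\textbf{A.4}. Let $\nu_0,\nu_1,\nu_2$ be L\'evy measures such that $\Sigma(\nu_1)=\Sigma(\nu_2)=\Sigma$ and $\mm(\nu_0)+\operatorname{tr}\Sigma\le K$. Put $\hat z=\Sigma^{-1/2}z$, and let $h>0$ satisfy
\begin{equation}\label{eq:h}
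\int|\hat z|^2\,|z|\,d\nu_j(z)\le h,\qquad j=1,2.
\end{equation}
Then
\[
\sup_{0\le t\le T}\big\|u[\nu_0+\nu_1](t)-u[\nu_0+\nu_2](t)\big\|_1\le CMh^{1/7}.
\]
\end{thm}

Since $\int|\hat z|^2d\nu_j\le2d$, condition \eqref{eq:h} holds with $h=2dr$ when $\nu_1$ and $\nu_2$ are supported in $\{|z|\le r\}$.

\begin{thm}[Continuous Dependence on the Order]\label{thm:order}
Assume \textbf{A.1}--\textbf{A.3}. Then, for $\frac34\le\lambda<\lambda'\le1$,
\[
\sup_{0\le t\le T}\|u^\lambda(t)-u^{\lambda'}(t)\|_1\le CM\,(\lambda'-\lambda)\log\frac1{\lambda'-\lambda}.
\]
In particular, $\sup_{t\le T}\|u^\lambda(t)-u^1(t)\|_1\le CM(1-\lambda)\log\frac1{1-\lambda}$.
\end{thm}

\begin{thm}[Optimality]\label{thm:sharp}
Let $d=1$. There are $u_0,f,A$ satisfying \textbf{A.1}--\textbf{A.3}, and constants $c>0$ and $\lambda_*<1$, such that
\[
\|u^\lambda(t)-u^1(t)\|_1\ge c\,t\,(1-\lambda)\log\frac1{1-\lambda}\qquad\text{for all }\lambda\in(\lambda_*,1),\ t\in[0,1].
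\]
\end{thm}

\begin{rem}
Together with the interior result of \cite{ACJ14}, these theorems show that $\delta\log(1/\delta)$ is the optimal modulus of continuity of $\lambda\mapsto u^\lambda$ on every interval $[\lambda_0,1]$ with $0<\lambda_0<1$. Optimality refers to the class \textbf{A.1}--\textbf{A.3}; special nonlinearities may give a better rate. We do not claim that the exponent $1/7$ is optimal. Its value affects only the constant in Theorem~\ref{thm:order}.
\end{rem}

\section{Proof of Theorem \ref{thm:replace}: Replacement of Small Jumps}\label{sec:replace}

\subsection{Reductions and notation}
For a non-negative matrix with spectral decomposition $\Sigma'=\sum_is_i\,e_i\otimes e_i$, and for $r>0$, the finite measure
\begin{equation}\label{eq:atoms}
\alpha[\Sigma',r]:=r^{-2}\sum_is_i\big(\boldsymbol\delta_{re_i}+\boldsymbol\delta_{-re_i}\big)
\end{equation}
satisfies $\Sigma(\alpha[\Sigma',r])=\Sigma'$. Delete the part of $\nu_0$ in $\{|z|\le r\}$. For $j=1,2$, replace the part $\nu_j'$ of $\nu_j$ in this set by $\alpha[\Sigma(\nu_j'),r]$. This preserves $\Sigma$ and increases $h$ by at most $2dr$. By \textbf{K.2}, the new solutions converge to the old ones as $r\to0$. We may therefore assume that the three measures are finite.

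By \eqref{eq:modulus} we may assume that $h\le1$. Set
\[
\eps:=h^{1/7}.
\]
Replacing $A(a)$ by $A(a)+\eps^2a$ changes each solution by at most $CM\eps$, again by \textbf{K.2}. So we may also assume that $A'\ge\eps^2$, in which case $A^{-1}:\R\to\R$ is $\eps^{-2}$-Lipschitz.

Write
\[
u=u[\nu_0+\nu_1],\quad v=u[\nu_0+\nu_2],\quad U=A(u),\quad V=A(v),\quad \NN_j=\LL_{\nu_j},\quad \NN=-\Div(\Sigma\nabla\,\cdot\,),
\]
and $\Dz_zg(x)=g(x+z)-g(x)$. We fix bounded Borel versions of $u,v$ that represent $u(t),v(t)$ for every $t$. Since $|z|\le K^{1/2}|\hat z|$, we have, for $j=1,2$ and every unit vector $e$,
\begin{equation}\label{eq:moments}
\frac12\int(e\cdot\hat z)^2d\nu_j\le1,\qquad\int|\hat z||z|\,d\nu_j\le C,\qquad\int\big(|z|^3+|\hat z||z|^2\big)d\nu_j\le Ch.
\end{equation}

Let $\psi(t,x)=\rho_{\eps^2}(t+\eps^2)\,\omega_\eps(x)$, which is supported in $-2\eps^2<t<0$. For $P=(t,x)$ with $t\ge0$, set
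\[
\av{g}(P)=\int\psi(P-P')g(P')\,dP',\qquad
\dav{g}(P)=\iint\psi(P-P')\psi(P-P'')g(P',P'')\,dP'dP''.
\]
Inside double brackets, $u$ and $U$ are evaluated at $P'$, and $v$ and $V$ at $P''$. We shall bound from above the function
\[
\Lambda:=\partial_t\dav{|u-v|}+\Div\dav{F(u,v)}.
\]

The bound will contain a parameter $l>0$. It is a constant in all computations, and only at the very end is it chosen in terms of $P$. For this reason the error terms need majorants that do not depend on $l$. Given a non-negative quantity $g=g(P;l)$ and a number $\gamma$, we write
\[
g\preceq\gamma
\]
if there is a measurable function $\bar g$ such that $g(P;l)\le\bar g(P)$ for all $P$ and $l$, and $\|\bar g(t,\cdot)\|_1\le CM\gamma$ for all $t$. For example, if $\Theta(s,y)$ is a kernel supported in $-2\eps^2\le s\le0$, then \eqref{eq:modulus} gives
\begin{equation}\label{eq:osc}
\int|\Theta(P-P')|\,|u(P')-u(P)|\,dP'\preceq\iint(\eps+|y|)\,|\Theta(s,y)|\,dy\,ds,
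\end{equation}
and the same holds for $v$.

\subsection{Kato's inequality with a displaced constant}
Let $\beta=|\cdot|\star\rho_l\star\rho_l$, and put
\[
R=\dav{|U-V|},\qquad R_l=\dav{\beta(U-V)}.
\]
As $\big|\beta(a)-|a|\big|\le2l$, we have $|R_l-R|\le2l$ and $|\nabla^2(R_l-R)|\le C\eps^{-2}l$. Hence
\begin{equation}\label{eq:Rl}
|\NN_0(R_l-R)|+|\NN(R_l-R)|\le C\eps^{-2}l.
\end{equation}

\begin{lem}\label{lem:kato}
For every $l>0$, it holds that $\Lambda+\NN_0R\le C\eps^{-4}l+I_1+I_2$, where
\[
I_1=-\dav{\beta'(U-V)\,\NN_1U},\qquad I_2=-\dav{\beta'(V-U)\,\NN_2V}.
\]
\end{lem}

\begin{proof}
For $c\in\R$, define at the point $P$
\[
E_u(c):=\partial_t\av{|u-A^{-1}(c)|}+\Div\av{F(u,A^{-1}(c))},
\]
and define $E_v(c)$ in the same way. The measures are finite, so we may let $r\to0$ in \eqref{eq:entropy}. With the test function $\psi(P-\cdot)$, this gives
\begin{equation}\label{eq:E}
E_u(c)\le-\av{\sgn(U-c)\,(\NN_0+\NN_1)U},\qquad E_v(c)\le-\av{\sgn(V-c)\,(\NN_0+\NN_2)V}.
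\end{equation}
The functions $|a-b|$ and $F(a,b)$ are symmetric and Lipschitz, and the first derivatives of $\psi$ have $L^1$ norm at most $C\eps^{-2}$. Therefore $E_u$ and $E_v$ are $C\eps^{-4}$-Lipschitz in $c$. By the product rule,
\[
\Lambda=\int\psi(P-P'')\,E_u(V(P''))\,dP''+\int\psi(P-P')\,E_v(U(P'))\,dP'.
\]
We displace the two constants to $V(P'')+k$ and $U(P')-k$, and then use \eqref{eq:E}. For every $k\in\R$, the result is
\begin{equation}\label{eq:displaced}
\Lambda\le C\eps^{-4}|k|-\dav{\sgn(U-V-k)\big(\NN_0U-\NN_0V+\NN_1U-\NN_2V\big)}.
\end{equation}
In the two terms containing $\NN_0$ we use the same jump $z$ at $P'$ and at $P''$. Since $\sgn(a)(a-b)\ge|a|-|b|$, we obtain Kato's inequality
\[
\dav{\sgn(U-V-k)(\NN_0U-\NN_0V)}\ge\NN_0\dav{|U-V-k|}.
\]
Insert this in \eqref{eq:displaced}, integrate against $(\rho_l\star\rho_l)(k)\,dk$, and use \eqref{eq:Rl}.
\end{proof}

\subsection{The small jumps}
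Let $H(a)=\int_{-\infty}^a\rho_l$ and $S=|\cdot|\star\rho_l$, so that $S'=2H-1$ and $S''=2\rho_l$. For $\zeta\in\R$, define
\begin{gather*}
\Phi_U=\av{H(U-\zeta)},\qquad \pi_U=\av{\rho_l(U-\zeta)}=-\partial_\zeta\Phi_U,\\
n_U=\int\!\!\int_0^1(1-s)\,\av{\rho_l(U+s\Dz_zU-\zeta)\,(\Dz_zU)^2}\,ds\,d\nu_1(z).
\end{gather*}
Define $\Phi_V,\pi_V,n_V$ in the same way from $V$ and $\nu_2$. Because $U$ and $V$ are bounded, every integrand in $\zeta$ below has compact support. The quantity $n_U$ is the dissipation due to the small jumps. Indeed, Taylor's formula gives
\begin{equation}\label{eq:chain}
\av{S'(U-\zeta)\,\NN_1U}=\NN_1\av{S(U-\zeta)}+2n_U.
\end{equation}

For $m\ge1$ the kernel $\nabla^m\psi$ has zero mean, so we may subtract the constant $H(U(P)-\zeta)$ when computing $\nabla^m\Phi_U(P)$. Since $\int|H(a-\zeta)-H(b-\zeta)|\,d\zeta=|a-b|$, it follows from \eqref{eq:osc} that
\begin{equation}\label{eq:Phi}
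\int|\nabla^m\Phi_U|\,d\zeta\preceq\eps^{1-m}\quad(m=1,2,3).
\end{equation}
Moreover $|\nabla\Phi_U|\le C\eps^{-1}$, because $0\le H\le1$. The same bounds hold for $\Phi_V$.

\begin{lem}\label{lem:identity}
It holds that
\[
I_1+I_2=-\NN R_l+2\mathcal Q+\mathcal R_1,\qquad
\mathcal Q:=\int\big(2\,\Sigma\nabla\Phi_U\cdot\nabla\Phi_V-n_U\pi_V-n_V\pi_U\big)\,d\zeta,
\]
where $|\mathcal R_1|\preceq h\eps^{-2}$.
\end{lem}

\begin{proof}
We have $\beta'(a-b)=\int S'(a-\zeta)\rho_l(b-\zeta)\,d\zeta$. Hence, by \eqref{eq:chain},
\[
I_1=-\int\pi_V\,\NN_1\av{S(U-\zeta)}\,d\zeta-2\int n_U\pi_V\,d\zeta.
\]
We integrate by parts in the first term, using $\pi_V=-\partial_\zeta(\Phi_V-\frac12)$ and $\partial_\zeta\av{S(U-\zeta)}=1-2\Phi_U$. The product $(\Phi_V-\frac12)\,\NN_1\av{S(U-\zeta)}$ equals $\frac12\NN_1\av U$ for large $|\zeta|$ of either sign, so the boundary terms cancel. Thus
\[
I_1=\int(2\Phi_V-1)\,\NN_1\Phi_U\,d\zeta-2\int n_U\pi_V\,d\zeta.
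\]
By Taylor's formula, the symmetry of $\nu_1$, \eqref{eq:moments} and \eqref{eq:Phi},
\[
\int|(\NN_1-\NN)\Phi_U|\,d\zeta\le C\int|z|^3\int_0^1\!\!\int|\nabla^3\Phi_U|(t,x+sz,\zeta)\,d\zeta\,ds\,d\nu_1(z)\preceq h\eps^{-2}.
\]
We may therefore replace $\NN_1$ by $\NN$ in the last formula for $I_1$. The term $I_2$ is treated in the same way, and leads to the same operator $\NN$ because $\Sigma(\nu_2)=\Sigma(\nu_1)$.

Finally, averaging the identity $|a-b|=\int(\mathbf 1_{a>\zeta}+\mathbf 1_{b>\zeta}-2\,\mathbf 1_{a>\zeta}\mathbf 1_{b>\zeta})\,d\zeta$ gives $R_l=\int(\Phi_U+\Phi_V-2\Phi_U\Phi_V)\,d\zeta$. By the product rule,
\[
\int\big((2\Phi_V-1)\NN\Phi_U+(2\Phi_U-1)\NN\Phi_V\big)\,d\zeta=-\NN R_l+4\int\Sigma\nabla\Phi_U\cdot\nabla\Phi_V\,d\zeta.\qedhere
\]
\end{proof}

For two local equations, the Cauchy--Schwarz inequality would give $\mathcal Q\le0$. The next lemma measures the defect caused by the jumps.

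\begin{lem}\label{lem:cross}
There are $e_U,e_V\ge0$ and $\mathcal R_2\ge0$ such that
\[
\mathcal Q\le\int(n_Ue_V+n_Ve_U)\,d\zeta+\mathcal R_2,\qquad l\int(e_U+e_V)\,d\zeta\preceq h,\qquad\mathcal R_2\preceq h\eps^{-2}.
\]
\end{lem}

\begin{proof}
Define
\[
j_{s,z}=\av{\rho_l(U+s\Dz_zU-\zeta)\,\Dz_zU},\qquad J_U=\int\!\!\int_0^1(1-s)\,\hat z\,j_{s,z}\,ds\,d\nu_1(z),
\]
and define $J_V$ in the same way from $V$ and $\nu_2$.

\smallskip\noindent\textbf{Step 1} ($J_U$ is close to $\Sigma^{1/2}\nabla\Phi_U$):
Directly from the definition,
\[
\int_0^1j_{s,z}\,ds=\Dz_z\Phi_U,\qquad j_{s,-z}(x)=-j_{1-s,z}(x-z).
\]
The substitution $(s,z)\mapsto(1-s,-z)$ therefore gives $J_U(x)=\int\!\int_0^1s\,\hat z\,j_{s,z}(x-z)\,ds\,d\nu_1$. Taking the mean of the two expressions for $J_U$, we find
\begin{equation}\label{eq:J}
J_U=\frac12\int\hat z\,\Dz_z\Phi_U\,d\nu_1+\frac12\int\!\!\int_0^1s\,\hat z\,\Dz_{-z}j_{s,z}\,ds\,d\nu_1.
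\end{equation}
In the last term we let $\Dz_{-z}$ act on $\psi$, and note that $\Dz_{-z}\psi$ has $L^1$ norm at most $C|z|/\eps$. Since $\int_0^1\rho_l(a+sb)|b|\,ds\le1$ and $\int\rho_l=1$, this gives
\[
\int_0^1|\Dz_{-z}j_{s,z}|\,ds\le C\frac{|z|}\eps,\qquad
\int|\Dz_{-z}j_{s,z}|\,d\zeta\le|\Dz_{-z}\psi|\star|\Dz_zU|\preceq\frac{|z|^2}\eps.
\]
For the first term of \eqref{eq:J}, we use $\frac12\int\hat z\,(z\cdot\nabla\Phi_U)\,d\nu_1=\Sigma^{1/2}\nabla\Phi_U$, together with
\[
|\Dz_z\Phi_U|\le C\frac{|z|}\eps,\qquad\int|\Dz_z\Phi_U-z\cdot\nabla\Phi_U|\,d\zeta\preceq\frac{|z|^2}\eps,
\]
where the second bound comes from \eqref{eq:Phi} with $m=2$. Integrating in $z$ and using \eqref{eq:moments}, we obtain
\[
|J_U|\le C\eps^{-1},\qquad\int|J_U-\Sigma^{1/2}\nabla\Phi_U|\,d\zeta\preceq h\eps^{-1}.
\]
The same bounds hold for $V$. Consequently,
\[
\mathcal R_2:=2\int\big|\Sigma\nabla\Phi_U\cdot\nabla\Phi_V-J_U\cdot J_V\big|\,d\zeta\preceq h\eps^{-2}.
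\]

\smallskip\noindent\textbf{Step 2} (The Cauchy--Schwarz inequality):
Set
\[
e_U=\int\!\!\int_0^1|\hat z|^2\,\av{|\rho_l(U+s\Dz_zU-\zeta)-\rho_l(U-\zeta)|}\,ds\,d\nu_1(z),
\]
and define $e_V$ similarly. Since $\int|\rho_l'|\le C/l$, assumption \eqref{eq:h} gives
\[
l\int e_U\,d\zeta\le C\int|\hat z|^2\av{|\Dz_zU|}\,d\nu_1\preceq h,
\]
and likewise for $e_V$. For every unit vector $e$, the Cauchy--Schwarz inequality and \eqref{eq:moments} yield
\[
(e\cdot J_U)^2\le n_U\int\!\!\int_0^1(1-s)(e\cdot\hat z)^2\av{\rho_l(U+s\Dz_zU-\zeta)}\,ds\,d\nu_1\le n_U(\pi_U+e_U).
\]
Hence $|J_U|^2\le n_U(\pi_U+e_U)$, and in the same way $|J_V|^2\le n_V(\pi_V+e_V)$. Multiplying these and regrouping the four factors, we get
\[
2J_U\cdot J_V\le n_U(\pi_V+e_V)+n_V(\pi_U+e_U).
\]
Together with Step 1, this proves the lemma.
\end{proof}

It remains to bound the dissipation at each level $\zeta$. For this we return to the entropy inequality.

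\begin{lem}\label{lem:diss}
It holds that $\sup_\zeta(n_U+n_V)\preceq\eps^{-1}$.
\end{lem}

\begin{proof}
Let $\mu=\nu_0+\nu_1$. Integrate the first inequality of \eqref{eq:E} against $\rho_l(c-\zeta)\,dc$. Use \eqref{eq:chain} for $\NN_1$, and the convexity inequality $S'(U-\zeta)\NN_0U\ge\NN_0[S(U-\zeta)]$ for $\NN_0$. This gives
\[
2n_U\le-\int\rho_l(c-\zeta)\Big(E_u(c)+(\LL_\mu\psi)\star|U-c|\Big)\,dc.
\]
The kernels $\partial_t\psi$, $\nabla\psi$ and $\LL_\mu\psi$ have zero mean. They act on functions of $u$ whose Lipschitz constants are bounded uniformly in $c$. Therefore
\[
\sup_\zeta n_U\le C\int\Theta(P-P')\,|u(P')-u(P)|\,dP',\qquad\Theta=|\partial_t\psi|+|\nabla\psi|+|\LL_\mu\psi|.
\]
By \eqref{eq:osc}, it suffices to show that $\iint(\eps+|y|)\Theta\le C\eps^{-1}$. This is clear for the first two terms of $\Theta$.

For the third, consider $2\omega_\eps-\omega_\eps(\cdot+z)-\omega_\eps(\cdot-z)$. This function is supported in $\{|y|\le\eps+|z|\}$, and its $L^1$ norm is at most $C\min\{|z|^2/\eps^2,1\}$. Hence
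\[
\iint(\eps+|y|)\,|\LL_\mu\psi|\le C\int\min\{|z|^2/\eps,|z|\}\,d\mu\le C\eps^{-1}.
\]
The proof for $n_V$ is the same.
\end{proof}

\subsection{Choice of the displacement}
We combine Lemmas~\ref{lem:kato}--\ref{lem:diss} with \eqref{eq:Rl}. There are non-negative functions $g_1,g_2,g_3$, independent of $l$, with
\[
\|g_1(t)\|_1\le CMh\eps^{-2},\qquad\|g_2(t)\|_1\le CM\eps^{-1},\qquad\|g_3(t)\|_1\le CMh,
\]
such that, for all $P$ and all $l>0$,
\[
\Lambda+(\NN_0+\NN)R\le g_1+C\eps^{-4}l+\frac{g_2g_3}{l}.
\]
The left-hand side does not depend on $l$. Taking the infimum over $l$ at each point, we get
\[
\Lambda+(\NN_0+\NN)R\le g_1+C\eps^{-2}\sqrt{g_2g_3}.
\]
The functions $R$ and $\dav{F(u,v)}$ are integrable in $x$, together with their derivatives. So the terms containing them disappear on integration over $\R^d$. Recalling that $h=\eps^7$, we obtain
\[
\frac d{dt}\int\dav{|u-v|}\,dx\le CM\big(h\eps^{-2}+h^{1/2}\eps^{-5/2}\big)\le CM\eps.
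\]
By \eqref{eq:osc} with $\Theta=\psi$, the integral on the left differs from $\|u(t)-v(t)\|_1$ by at most $CM\eps$. Since $u(0)=v(0)$, we conclude that $\|u(t)-v(t)\|_1\le CM\eps$ on $[0,T]$. \qed

\section{Proof of Theorem \ref{thm:order}: Continuous Dependence on the Order}\label{sec:order}

By \textbf{K.3} and Fatou's lemma, it suffices to treat $\lambda'<1$. We write
\[
\kappa=1-\lambda\le\tfrac14,\qquad\delta=\lambda'-\lambda<\kappa,\qquad L=\log(1/\delta)>1,
\]
and distinguish two cases. The first is handled by transporting jumps to jumps, as in \cite{ACJ14}.

\begin{lem}\label{lem:lip}
If $\kappa L>1$, then $\sup_{t\le T}\|u^\lambda(t)-u^{\lambda'}(t)\|_1\le CM\delta/\kappa\le CM\delta L$.
\end{lem}

\begin{proof}
In this case $\delta<e^{-1/\kappa}\le\kappa/4$. By \eqref{eq:mulambda}, $\mu_\lambda(\{|z|>r\})=k_\lambda r^{-2\lambda}$, where $k_\lambda/(1-\lambda)$ is a smooth positive function on $[\frac34,1]$. The map
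\[
\mathcal Tz=b\,|z|^{-\delta/\lambda'}z,\qquad b=(k_{\lambda'}/k_\lambda)^{1/(2\lambda')},
\]
therefore carries $\mu_\lambda$ to $\mu_{\lambda'}$. We have $|\log b|\le C\delta/\kappa$ and $\delta/\lambda'\le\kappa/3$. From $|e^a-1|\le|a|\max\{1,e^a\}$ we get
\[
|\mathcal Tz-z|\le C\delta\big(\kappa^{-1}+\big|\log|z|\big|\big)\,|z|\max\{1,|z|^{-\kappa/3}\}.
\]
Since $c_\lambda\le C\kappa$, it follows that
\begin{align*}
\int_{|z|\le1}|\mathcal Tz-z|^2d\mu_\lambda&\le C\delta^2\kappa\int_0^1(\kappa^{-1}+|\log r|)^2\,r^{4\kappa/3}\,\frac{dr}r\le C\frac{\delta^2}{\kappa^2},\\
\int_{|z|>1}|\mathcal Tz-z|\,d\mu_\lambda&\le C\delta\kappa\int_1^\infty(\kappa^{-1}+\log r)\,r^{-2\lambda}\,dr\le C\delta.
\end{align*}
Now apply Lemma~\ref{lem:transport} with $\eps=\delta/\kappa$.
\end{proof}

The second case is the one that reaches the endpoint.

\begin{lem}\label{lem:loglip}
If $\kappa L\le1$, then $\sup_{t\le T}\|u^\lambda(t)-u^{\lambda'}(t)\|_1\le CM\delta L$.
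\end{lem}

\begin{proof}
For a function $\sigma$ on $(0,\infty)$, let $\mu\{\sigma\}$ be the measure with density $\int_0^\infty\tau^{-1}G_\tau(z)\sigma(\tau)\,d\tau$. Then
\[
\LL_{\mu\{\sigma\}}=\int_0^\infty\frac{I-e^{\tau\Delta}}\tau\,\sigma(\tau)\,d\tau,\qquad\Sigma(\mu\{\sigma\})=\Big(\int_0^\infty\sigma\,d\tau\Big)I,
\]
the second formula being used only for integrable $\sigma$. The subordination formula for $(-\Delta)^\lambda$ reads $\mu_\lambda=\mu\{\sigma_\lambda\}$, where
\begin{equation}\label{eq:sub}
\sigma_\lambda(\tau)=\gamma_\lambda(1-\lambda)\tau^{-\lambda},\qquad\gamma_\lambda=\frac\lambda{\Gamma(2-\lambda)}.
\end{equation}
Put $\tau_0=\delta^{14}$ and $\theta=(\gamma_{\lambda'}/\gamma_\lambda)\,\tau_0^{-\delta}$. This choice gives
\begin{equation}\label{eq:match}
\int_0^{\tau_0}\theta\sigma_\lambda\,d\tau=\int_0^{\tau_0}\sigma_{\lambda'}\,d\tau.
\end{equation}
Since $\tau_0^{-\delta}=e^{14\delta L}$ and $\delta L\le1$, we have $C^{-1}\le\theta\le C$ and $|\theta-1|\le C\delta L$. Define
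\[
\nu_0=\mu\{\sigma_{\lambda'}\mathbf 1_{\tau>\tau_0}\},\qquad
\nu_1=\mu\{\theta\sigma_\lambda\mathbf 1_{\tau\le\tau_0}\},\qquad
\nu_2=\mu\{\sigma_{\lambda'}\mathbf 1_{\tau\le\tau_0}\}.
\]
We pass from $u^\lambda$ to $u^{\lambda'}=u[\nu_0+\nu_2]$ through $w=u[\theta\mu_\lambda]$ and $\tilde w=u[\nu_0+\nu_1]$.

\smallskip\noindent\textbf{Step 1} (Matching the second moments):
By \eqref{eq:dilation}, $\|u^\lambda(t)-w(t)\|_1\le CM\delta L$ on $[0,T]$.

\smallskip\noindent\textbf{Step 2} (Changing the large jumps):
The difference $\nu_0+\nu_1-\theta\mu_\lambda$ is the finite signed measure $\mu\{(\sigma_{\lambda'}-\theta\sigma_\lambda)\mathbf 1_{\tau>\tau_0}\}$. For $\tau>\tau_0$,
\begin{align*}
|\sigma_{\lambda'}-\theta\sigma_\lambda|(\tau)&=\theta\gamma_\lambda\,\tau^{-\lambda}\big|(\kappa-\delta)(\tau_0/\tau)^\delta-\kappa\big|\\
&\le C\tau^{-\lambda}\big(\delta+\kappa\delta\log(\tau/\tau_0)\big)\le C\delta\,\tau^{-\lambda}(1+\log^+\tau),
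\end{align*}
because $\kappa\log(1/\tau_0)=14\kappa L\le14$. The function $w$ solves \eqref{eq:main} with $\theta A$ in place of $A$, so \eqref{eq:besov} holds for $A(w)$. Lemma~\ref{lem:perturb} now gives, on $[0,T]$,
\[
\|w(t)-\tilde w(t)\|_1\le CM\delta\int_0^T\bigg[(1+s^{-1/2})\int_{\tau_0}^1\frac{d\tau}\tau+\int_1^\infty\frac{1+\log\tau}{\tau^{\lambda+1/2}}\,d\tau\bigg]ds\le CM\delta L.
\]

\smallskip\noindent\textbf{Step 3} (Changing the small jumps):
By \eqref{eq:match}, $\Sigma(\nu_1)=\Sigma(\nu_2)=s_0I$, with $s_0=\gamma_{\lambda'}\tau_0^{1-\lambda'}\le C$. Also $\mm(\nu_0)\le\mm(\mu_{\lambda'})\le C$. Since $\int|z|^3G_\tau\,dz=C\tau^{3/2}$,
\[
\int|\hat z|^2|z|\,d\nu_j=\frac1{s_0}\int|z|^3d\nu_j\le C\tau_0^{1/2}=C\delta^7,\qquad j=1,2.
\]
Theorem~\ref{thm:replace} yields $\|\tilde w(t)-u^{\lambda'}(t)\|_1\le CM\delta$ on $[0,T]$. Adding the three steps proves the lemma.
\end{proof}

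Lemmas~\ref{lem:lip} and \ref{lem:loglip} prove Theorem~\ref{thm:order}. \qed

\section{Proof of Theorem \ref{thm:sharp}: Optimality of the Rate}\label{sec:sharp}

Let $A(a)=\min\{(a-3)^+,1\}$. Let $f$ be the continuous function that vanishes outside $[0,6]$, is affine between consecutive integers, and satisfies
\[
\big(f(0),f(1),\dots,f(6)\big)=(0,0,2,1,1,2,0).
\]
For $0\le t\le1$, set
\begin{equation}\label{eq:example}
u(t,x)=\begin{cases}
3+x,&0<x<1,\\
6,&1<x<4-2t,\\
5,&4-2t<x<5,\\
9-x,&5<x<6,\\
2,&6<x<7+2t,\\
1,&7+2t<x<10,\\
0,&x<0\text{ or }x>10,
\end{cases}
\end{equation}
and let $u_0=u(0,\cdot)$. Only the corner of $A(u)$ at $x=0$ will matter. The other waves serve to make the solution integrable.

\begin{lem}
The function \eqref{eq:example} coincides with $u^1$ for $0\le t\le1$.
\end{lem}

\begin{proof}
The function $A(u)$ is Lipschitz, compactly supported and independent of $t$. The entropy inequality can be checked locally, and there is nothing to check where $u$ is constant. Near the lines $x=4-2t$, $x=7+2t$ and $x=10$, the function $A(u)$ is constant, $f$ is affine between the two states, and the speed of the line is the slope of $f$. So the inequality holds there with equality.

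Near $[0,1]$ and near $[5,6]$ the function $u$ is stationary, and $f(u)-\partial_xA(u)$ equals a constant $j$. Hence, for every $k$,
\[
F(u,k)-\partial_x|A(u)-A(k)|=\sgn(u-k)\,(j-f(k))\quad\text{a.e.},
\]
and we must check that this is non-increasing in $x$. Near $[0,1]$, $u$ is non-decreasing and $j=0\le f(k)$. Near $[5,6]$, $u$ is non-increasing and $j=2\ge f(k)$. In both cases the claim follows, and \textbf{K.1} identifies $u$ with $u^1$.
\end{proof}

Let $v=u^\lambda$, so that $0\le v\le6$. Put $\kappa=1-\lambda$, $r=\kappa^{1/4}$, and
\[
g(t,x)=\int_{|z|>r}A(v(t,x+z))\,d\mu_\lambda(z)\ge0.
\]

\begin{lem}\label{lem:deposit}
For every $t>0$ and almost every $x<0$, it holds that $v(t,x)\ge\min\big\{1,\int_0^tg(s,x)\,ds\big\}$.
\end{lem}

\begin{proof}
Add the inequalities \eqref{eq:entropy} for $k=1$ and $k=7$. For $0\le v\le6$,
\begin{gather*}
|v-1|+|v-7|=2(1-v)^++6,\qquad F(v,1)+F(v,7)=0,\\
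|A(v)-A(1)|+|A(v)-A(7)|=1.
\end{gather*}
The constants contribute nothing. The sum of the two signs is $\sgn(v-1)-1$, which vanishes for $v>1$. On $\{v\le1\}$ we have $A(v)=0$, and so $\LL^r_{\mu_\lambda}[A(v)]=-g$. We conclude that
\[
\partial_t(1-v)^+\le-\mathbf 1_{\{v<1\}}\,g
\]
in the sense of distributions. Since $v\in C([0,\infty);L^1)$, for all $0\le s<t$ we have
\[
(1-v(t,x))^+\le(1-v(s,x))^+-\int_s^t\mathbf 1_{\{v(s',x)<1\}}\,g(s',x)\,ds'\quad\text{for a.e. }x.
\]
Fix $t$. By Fubini's theorem, for almost every $x$ with $v(t,x)<1$ we have $v(s,x)<1$ for almost every $s<t$. Taking $s=0$, and using $u_0=0$ on $(-\infty,0)$, we get the result.
\end{proof}

We now estimate $g$ from below. By Theorem~\ref{thm:order}, for small $\kappa$,
\[
\|A(v(s))-A(u^1(s))\|_1\le r^2/4,\qquad0\le s\le1.
\]
Let $-1<x<-r$. In the definition of $g$ we keep only the jumps that land in $(0,|x|)$. Their length is between $r$ and $2|x|$, and $A(u^1(s,y))=y$ on that interval. Therefore
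\[
g(s,x)\ge\frac{c_\lambda}{(2|x|)^{1+2\lambda}}\Big(\frac{x^2}2-\frac{r^2}4\Big)\ge\frac{c_\lambda}{32}\,|x|^{2\kappa-1}\ge c_0\frac\kappa{|x|}
\]
for an absolute constant $c_0\in(0,1)$. The last step uses \eqref{eq:mulambda} and $|x|^{2\kappa}\ge\kappa^{\kappa/2}\ge\frac12$. As $c_0\kappa/|x|\le1$, Lemma~\ref{lem:deposit} gives $v(t,x)\ge c_0t\kappa/|x|$ for $t\le1$, whereas $u^1(t,x)=0$. Hence
\[
\|u^\lambda(t)-u^1(t)\|_1\ge c_0t\kappa\int_r^1\frac{dx}x=\frac{c_0}4\,t\,\kappa\log\frac1\kappa.
\]
This proves Theorem~\ref{thm:sharp}. \qed

\section{Proof of Theorem \ref{thm:reg}: Regularity of the Diffusion Term}\label{sec:reg}

This section uses only \textbf{K.1}, \textbf{K.2} and Lemma~\ref{lem:transport}. We write $u=u^\lambda$.

\smallskip\noindent\textbf{Step 1} (Dilation):
The map $z\mapsto bz$, with $b=\theta^{1/(2\lambda)}$, carries $\mu_\lambda$ to $\theta\mu_\lambda$, and $|b-1|\le|\theta-1|$. By scaling,
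\[
\int\min\{|z|^2/r,|z|\}\,d\mu_\lambda=r^{1-2\lambda}\,\mm(\mu_\lambda).
\]
Lemma~\ref{lem:transport} with $\eps=|b-1|r$ thus bounds the left-hand side of \eqref{eq:dilation} by $CM|b-1|(r+tr^{1-2\lambda})$. The choice $r=t^{1/(2\lambda)}$ gives \eqref{eq:dilation}.

\smallskip\noindent\textbf{Step 2} (The diffusion term is a measure):
The function $u(\theta t,x)$ is the entropy solution for $(\theta f,A,\theta\mu_\lambda)$. By \textbf{K.2} and \eqref{eq:dilation},
\[
\|u(\theta t)-u(t)\|_1\le CM|\theta-1|\big(t+t^{\frac1{2\lambda}}\big).
\]
For $\varphi\in C_c^\infty(\R^d)$, the function $t\mapsto\int u\varphi\,dx$ is $C^1$, with derivative $\int\big(f(u)\cdot\nabla\varphi-A(u)(-\Delta)^\lambda\varphi\big)dx$. We divide the last estimate by $|\theta-1|t$, let $\theta\to1$, and use $TV(u(t))\le M$ for the flux term. This gives
\[
\Big|\int A(u(t))\,(-\Delta)^\lambda\varphi\,dx\Big|\le CM\big(1+t^{\frac1{2\lambda}-1}\big)\|\varphi\|_\infty.
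\]
So $(-\Delta)^\lambda A(u(t))$ is a measure of total mass at most $CM(1+t^{-1/2})$.

\smallskip\noindent\textbf{Step 3} (The heat semigroup):
With $\kappa=1-\lambda\le\frac14$, the Fourier transform shows that
\[
(I-e^{\tau\Delta})A(u(t))=\int_0^\tau\big((-\Delta)^\kappa G_s\big)\star\big((-\Delta)^\lambda A(u(t))\big)\,ds.
\]
By scaling and subordination,
\[
\|(-\Delta)^\kappa G_s\|_1\le s^{-\kappa}\,\frac\kappa{\Gamma(1-\kappa)}\int_0^\infty\min\{Cs',2\}\,(s')^{-1-\kappa}\,ds'\le Cs^{-\kappa}.
\]
Since $\int_0^\tau s^{-\kappa}ds=\tau^\lambda/\lambda$, Step 2 gives the first bound in \eqref{eq:besov}. The second follows from $TV(A(u(t)))\le CM$ and $\int|z|G_\tau\,dz=C\tau^{1/2}$. \qed

\section{Extension to General Symmetric L\'evy Operators}\label{sec:ext}

The estimate \textbf{K.2} compares L\'evy measures in a weighted total variation norm. Theorem~\ref{thm:replace} allows us to use the much weaker distance
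\[
\mathsf d(\LL,\LL'):=\sup\Big\{\big|\LL[\varphi](0)-\LL'[\varphi](0)\big|:\ \varphi\in C^3(\R^d),\ \|\nabla^m\varphi\|_\infty\le1\text{ for }m=1,2,3\Big\}.
\]

\begin{thm}[Continuous Dependence on the Operator]\label{thm:weak}
Assume \textbf{A.1}--\textbf{A.4}. Let each of $\LL,\LL'$ be either $-\Delta$ or an operator $\LL_\mu$ with $\mm(\mu)\le K$. Then the corresponding entropy solutions satisfy
\[
\sup_{0\le t\le T}\|u(t)-u'(t)\|_1\le CM\,\mathsf d(\LL,\LL')^{1/31}.
\]
\end{thm}

\begin{proof}
For $\varphi$ as in the definition of $\mathsf d$,
\[
|\tau^{-1}(I-e^{\tau\Delta})\varphi+\Delta\varphi|\le C\tau^{1/2},\qquad|\tau^{-1}(I-e^{\tau\Delta})\varphi|\le C\tau^{-1/2}.
\]
We use these for $\tau\le1$ and $\tau>1$ respectively. With \eqref{eq:sub}, they give $\mathsf d((-\Delta)^\lambda,-\Delta)\le C(1-\lambda)$. In view of Theorem~\ref{thm:order}, it therefore suffices to treat $\LL=\LL_\mu$ and $\LL'=\LL_{\mu'}$.

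By \eqref{eq:modulus}, it is enough to prove the bound $CM\eps$ whenever $\mathsf d:=\mathsf d(\LL,\LL')\le\eps^{31}$ and $0<\eps\le1$. Put $h=\eps^7$ and $r=\eps^{15}$. Let $\chi:\R^d\to[0,1]$ be even and smooth, equal to $1$ for $|z|\le h/2$ and to $0$ for $|z|\ge h$, with $|\nabla^m\chi|\le Ch^{-m}$ for $m\le3$.

\smallskip\noindent\textbf{Step 1} (Matching the second moments):
The test functions $z_iz_j\chi(z)$ show that $B=\Sigma(\chi\mu')-\Sigma(\chi\mu)$ satisfies $|B|\le C\mathsf d/h\le C\eps^2$. Let $B^\pm$ be its positive and negative parts. With the notation \eqref{eq:atoms}, set
\[
\nu_1=\chi\mu+\alpha[B^+,h],\quad\nu_2=\chi\mu'+\alpha[B^-,h],\quad\nu=(1-\chi)\mu,\quad\nu'=(1-\chi)\mu'.
\]
Then $\Sigma(\nu_1)=\Sigma(\nu_2)$. By \textbf{K.2}, $u$ is within $CM\eps$ of $u[\nu+\nu_1]$, and $u'$ is within $CM\eps$ of $u[\nu'+\nu_2]$.

\smallskip\noindent\textbf{Step 2} (Changing the large jumps):
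Let $W=A(u[\nu+\nu_1](t))$ and $W_r=W\star\omega_r$. The masses of $\nu$ and $\nu'$ are at most $Ch^{-2}$, so
\[
\|(\LL_\nu-\LL_{\nu'})[W-W_r]\|_1\le CMrh^{-2}=CM\eps.
\]
Given $g$ with $\|g\|_\infty\le1$, put $\varphi(z)=(1-\chi(z))\int g(x)\big(W_r(x+z)-W_r(x)\big)dx$. The integral is bounded by $CM|z|$, and its derivatives of order $m\ge1$ are bounded by $CMr^{1-m}$. As $r\le h$, we get $\|\nabla^m\varphi\|_\infty\le CMr^{-2}$ for $m=1,2,3$. Hence
\[
\int g\,(\LL_\nu-\LL_{\nu'})[W_r]\,dx=\LL_\mu[\varphi](0)-\LL_{\mu'}[\varphi](0)\le CMr^{-2}\,\mathsf d\le CM\eps.
\]
By Lemma~\ref{lem:perturb}, $u[\nu+\nu_1]$ is within $CM\eps$ of $u[\nu'+\nu_1]$.

\smallskip\noindent\textbf{Step 3} (Changing the small jumps):
The measures $\nu_1,\nu_2$ are supported in $\{|z|\le h\}$. By Theorem~\ref{thm:replace}, $u[\nu'+\nu_1]$ is within $CMh^{1/7}=CM\eps$ of $u[\nu'+\nu_2]$.
\end{proof}

\begin{rem}
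Let $J\ge0$ be an even integrable kernel with $\frac12\int z\otimes z\,J\,dz=I$ and a finite third moment, and let $d\mu=h^{-d-2}J(z/h)\,dz$. Taylor's formula gives $\mathsf d(\LL_\mu,-\Delta)=O(h)$. So Theorem~\ref{thm:weak} also provides an algebraic rate for the approximation of the local equation by rescaled convolution kernels.
\end{rem}

\appendix
\section{Two Comparison Lemmas}\label{sec:app}

Both lemmas are versions of arguments in \cite{CJ,ACJ12,ACJ14}. We assume \textbf{A.1}--\textbf{A.4}, and write $u=u[\mu]$, $v=u[\tilde\mu]$, $U=A(u)$ and $V=A(v)$. When the measures are finite, $u$ and $v$ are Kru\v{z}kov solutions with sources $-\LL_\mu U$ and $-\LL_{\tilde\mu}V$, so \textbf{K.4} applies. We shall use the identity $\sgn(a-b)(A(a)-A(b))=|A(a)-A(b)|$.

\begin{lem}\label{lem:perturb}
If $\tilde\mu-\mu$ is a finite signed measure, then
\[
\|u(t)-v(t)\|_1\le\int_0^t\|\LL_{\tilde\mu-\mu}[U(s)]\|_1\,ds.
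\]
\end{lem}

\begin{proof}
Suppose first that both measures are finite. The difference of the sources is $-\LL_{\tilde\mu}[U-V]+\LL_{\tilde\mu-\mu}U$. In \textbf{K.4}, the first term contributes at most
\[
\int_0^t\!\!\int\big(\|(U-V)(s,\cdot+z)\|_1-\|(U-V)(s)\|_1\big)\,d\tilde\mu(z)\,ds=0,
\]
which gives the claim. In general, restrict both measures to $\{|z|>r\}$ and let $r\to0$. The solutions converge by \textbf{K.2}, and the difference of the measures converges in total variation.
\end{proof}

\begin{lem}\label{lem:transport}
Let $\mathcal Tz=\phi(|z|)\,z/|z|$, where $\phi$ is an increasing homeomorphism of $[0,\infty)$. Suppose that $\mathcal T$ carries $\mu$ to $\tilde\mu$. Then, for all $t,\eps>0$,
\[
\|u(t)-v(t)\|_1\le CM\Big(\eps+t\int\min\Big\{\frac{|\mathcal Tz-z|^2}\eps,\,|\mathcal Tz-z|\Big\}\,d\mu(z)\Big).
\]
\end{lem}

\begin{proof}
Restrict $\mu$ to $\{|z|>r\}$ and $\tilde\mu$ to $\{|z|>\phi(r)\}$. By \textbf{K.2}, this reduces the proof to finite measures. Let $\Psi(s,y)=\|U(s)-V(s,\cdot+y)\|_1$, which is $CM$-Lipschitz in $y$. Apply \textbf{K.4} to $u$ and $v(\cdot,\cdot+y)$, pairing the jump $z$ of $u$ with the jump $\mathcal Tz$ of $v$. This gives
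\[
\|u(t)-v(t,\cdot+y)\|_1\le M|y|+\int_0^t\!\!\int\big(\Psi(s,y+\mathcal Tz-z)-\Psi(s,y)\big)\,d\mu(z)\,ds.
\]
Integrate against $\omega_\eps(y)\,dy$, and write $\Psi_\eps=\Psi\star\omega_\eps$ and $\xi=\mathcal Tz-z$. Since $\mathcal T$ is odd and $\mu$ is symmetric,
\[
\|u(t)-v(t)\|_1\le2M\eps+\frac12\int_0^t\!\!\int\big(\Psi_\eps(s,\xi)+\Psi_\eps(s,-\xi)-2\Psi_\eps(s,0)\big)\,d\mu(z)\,ds.
\]
The lemma follows from $|\nabla\Psi_\eps|\le CM$ and $|\nabla^2\Psi_\eps|\le CM/\eps$.
\end{proof}

\end{document}
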